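\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\oHom}{\overline{Hom}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\Coa}{\mathsf{Coa}}
\newcommand{\dgCat}{\mathsf{dgCat}}
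\newcommand{\dgMix}{\mathsf{dgCat}_{\mathrm{mix}}}
\newcommand{\MCp}[2]{\overline{\mathsf{MC}}\{#1,#2\}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\begin{abstract}
Holstein and Lazarev showed that pointed curved coalgebras over a field form a monoidal model category which is Quillen equivalent to dg categories. We prove such a theorem over every commutative ring, and more generally every commutative dg ring, with no flatness assumption on the coalgebras. The weak equivalences are created by the cobar construction, dg categories form an enriched model category over coalgebras, and the two sides present the same symmetric monoidal $\infty$-category. On dg categories we use a mixed model structure, whose weak equivalences are the quasi-equivalences and which is Tabuada's over a field. We show that Tabuada's model structure cannot play this role over any ring that is not von Neumann regular, in particular over the integers.
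\end{abstract}

\title{Enriched Koszul duality over an arbitrary base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Small dg categories over a commutative ring $\kk$ form a model category $\dgCat$ whose weak equivalences are the quasi-equivalences \cite{Tab05}. The tensor product does not preserve cofibrant objects, so $\dgCat$ is not a monoidal model category, and To\"en \cite{Toen} constructed the derived internal hom by other means. When $\kk$ is a field, Holstein and Lazarev found a model without this defect. They proved in \cite{HL1} that the cobar construction $\Omega$ is a Quillen equivalence from pointed curved coalgebras to dg categories, and in \cite{HL2} that these coalgebras form a monoidal model category over which dg categories are enriched. The one-object theory \cite{LH,Pos} and its variants \cite{LG,Eur} are also developed over a field.

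Parts of this picture are known over rings. The unit and counit of the augmented bar-cobar adjunction are chain homotopy equivalences \cite{HMS}, see also \cite[Section 6.4]{HKRS}. Rivera \cite{Riv} adapted the many-object cobar construction to rings. Canonaco, Ornaghi and Stellari \cite{COS} proved that over any commutative ring dg categories and $A_\infty$-categories present the same $\infty$-category, and that derived internal homs are categories of $A_\infty$-functors; see also \cite{Joy}. However, $A_\infty$-categories do not form a model category. By a general theorem of Nikolaus and Sagave \cite{NS}, every presentably symmetric monoidal $\infty$-category has some monoidal model, but this says nothing about coalgebras. To our knowledge neither the Quillen equivalence of \cite{HL1} nor its monoidal refinement has been established over a general ring.

In this paper we establish both. The base $\kk$ may be any commutative dg ring, which includes for instance the case of $2$-periodic dg categories. There are two difficulties to overcome.

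The first concerns units. The bar construction of \cite{HL1} requires the unit maps of a dg category to split, and over a ring they need not. We therefore use \emph{strict} morphisms of curved coalgebras, as Le Grignou \cite{LG} does in the one-object case, and in exchange we do not require the differential to preserve sources and targets. The resulting category $\Coa$ is locally presentable, and $\Omega$ has a right adjoint $\Ba$ defined on all of $\dgCat$. No final object has to be adjoined and no dg categories have to be discarded. Remark \ref{rem:compare} relates $\Coa$ to the category of \cite{HL1,HL2}.

The second difficulty is that coalgebras need not have projective resolutions, so that the expected statement is false.

\begin{introthm}{\ref{thm:nogo}}
Let $\kk$ be a commutative ring which is not von Neumann regular. Then $\Coa$ has no model structure for which $\Omega$ creates the weak equivalences and is a left Quillen functor to Tabuada's model category.
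\end{introthm}

We instead equip $\dgCat$ with a \emph{mixed} model structure $\dgMix$. Its weak equivalences are still the quasi-equivalences, but its fibrations are required to split on the underlying graded modules. The identity functor is a Quillen equivalence between this structure and Tabuada's. Our main result is the following.

\begin{introthm}{\ref{thm:main}}
For every commutative dg ring $\kk$ the category $\Coa$ is a closed symmetric monoidal model category, with weak equivalences and cofibrations created by $\Omega\colon\Coa\to\dgMix$, and $\Omega\dashv\Ba$ is a Quillen equivalence. If $\kk$ is a field then the cofibrations are the injections and $\dgMix$ is Tabuada's model category.
\end{introthm}

The enrichment extends as well.

\begin{introthm}{\ref{thm:enriched}}
For every commutative dg ring $\kk$, the model category $\dgMix$ is a $\Coa$-enriched model category.
\end{introthm}

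It follows that $\Omega$ induces an equivalence of symmetric monoidal $\infty$-categories (Corollary \ref{cor:infty}), and that derived internal homs of dg categories are Maurer-Cartan categories (Corollary \ref{cor:hom}).

We take the convolution and Maurer-Cartan categories, and the use of the Eilenberg-Zilber theorem, from \cite{HL2}. The homotopical arguments there rely on the coradical filtration and on all coalgebras being cofibrant, and neither is available to us. We work instead with explicit contracting homotopies, which survive arbitrary tensor products. The main step is the construction of cofibrant replacements in Proposition \ref{prop:pullback}.

\subsection{Outline}
The rest of this section fixes notation and states the results we quote. Section \ref{sec:conv} constructs the adjunction $\Omega\dashv\Ba$, and Section \ref{sec:closed} treats the tensor product. Section \ref{sec:res} contains the lifting and resolution results. The model structures are built in Section \ref{sec:model} and the enrichment in Section \ref{sec:enr}. Section \ref{sec:nogo} gives the counterexample.

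\subsection{Definitions, notation and conventions}
We fix a graded-commutative dg ring $\kk$, grade cohomologically and use the Koszul sign rule. A \emph{graded module} is a module over the underlying graded ring, and tensor products and linear maps are over $\kk$. A \emph{predifferential} on a graded module is an additive map of degree $1$ satisfying the Leibniz rule with respect to the differential of $\kk$. A \emph{complex} is a dg $\kk$-module. The forgetful functor from complexes to graded modules has a left adjoint $\DD$. The complex $\DD N=N\oplus dN$ is contractible via $n+dn'\mapsto n'$.

The word \emph{split} always refers to the underlying graded modules. A split surjection of complexes is a homotopy equivalence if and only if its kernel is contractible, and dually for split injections. A complex $X$ is \emph{h-projective} if $\Hom(X,K)$ is acyclic for all acyclic $K$. Such complexes are closed under tensor products, retracts, homotopy equivalences and transfinite split extensions. A quasi-isomorphism between them is a homotopy equivalence.

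A \emph{quiver} $V$ is a set $\Ob V$ with graded modules $V(x,y)$ for $x,y\in\Ob V$. We also write $V$ for the direct sum of these modules. For quivers with the same object set $S$ put
\[(V\odot W)(x,z)=\bigoplus_y V(x,y)\otimes W(y,z).\]
The unit for $\odot$ is denoted $\kk[S]$. Accordingly, composition in a dg category is written in diagrammatic order. A dg functor has a property \emph{locally} if it has it on each hom complex, and a dg category is \emph{h-projective} if its hom complexes are. We write $f\boxslash p$ if $f$ has the left lifting property with respect to $p$.

\begin{defi}
An \emph{h-trivial fibration} is a dg functor which is surjective on objects and is locally a split surjection with contractible kernel.
\end{defi}

A \emph{pointed graded coalgebra} is given by a quiver $\bar C$, with object set $S=\Ob C$, and a coassociative map $\bar\Delta\colon\bar C\to\bar C\odot\bar C$ which is conilpotent: each element is killed by some iterate $\bar\Delta^{(n)}\colon\bar C\to\bar C^{\odot n}$. Morphisms are maps of quivers commuting with $\bar\Delta$. The module $C=\kk[S]\oplus\bar C$ is a coalgebra with counit $\epsilon$, in which the elements of $S$ are grouplike and $\Delta c=x\otimes c+\bar\Delta c+c\otimes y$ for $c\in\bar C(x,y)$.

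Let $d$ be a predifferential on $C$ which is a coderivation. For a dg algebra $A$ the convolution algebra $\Hom(C,A)$ has the derivation $\partial\phi=d_A\circ\phi-(-1)^{|\phi|}\phi\circ d$. A functional $f\in C^*=\Hom(C,\kk)$ defines a linear coderivation $\ad f=(1\otimes f-f\otimes1)\circ\Delta$, and $\phi\circ\ad f=[\phi,f]$.

\begin{defi}
A \emph{pointed curved coalgebra} is a pointed graded coalgebra $C$ with a predifferential $d$ which is a coderivation and a functional $h\in C^*$ of degree $2$, both vanishing on $\Ob C$, such that $d^2=\ad h$ and $\partial h=0$. The morphisms of the category $\Coa$ are the morphisms of pointed graded coalgebras which commute with $d$ and $h$.
\end{defi}

Thus $\partial^2=[h,-]$. If $b\in C^*$ has degree $1$ and vanishes on $\Ob C$, then the \emph{twist} $(C,\ d+\ad b,\ h+\partial b+b^2)$ is again a pointed curved coalgebra, with $\partial$ replaced by $\partial+[b,-]$. Twisting by $b$ and then by $b'$ is twisting by $b+b'$.

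We write $\kk$ for the coalgebra with one object and $\bar C=0$. For a complex $X$, the coalgebra $\Sigma X$ has objects $0,1$, reduced part $X[1]$ placed at $(0,1)$, and $h=0$. The normalized chains on a simplicial set form a pointed curved coalgebra with $h=0$, whose objects are the vertices.

\subsection{Recalling some model structures}
Quivers and dg categories form locally presentable categories \cite{KL}. Let $\two(X)$ be the dg category freely generated by two objects $0,1$ and a complex $X$ of morphisms from $0$ to $1$. We use the following facts about Tabuada's model structure.

\begin{itemize}
\item[(T1)] It is combinatorial. The weak equivalences are the quasi-equivalences. The fibrations are the locally surjective functors which induce isofibrations on $H^0$. The cofibrations are generated by $\emptyset\to\kk$ and the functors $\two(\kk[n])\to\two(\operatorname{cone}\id_{\kk[n]})$.
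\item[(T2)] Cofibrations are injective on objects and on morphisms. The hom complexes of a cofibrant dg category are h-projective, and projective as graded modules. Every dg category receives a trivial fibration from a cofibrant one which is bijective on objects.
\item[(T3)] Over $\mathbb Z$ there is a dg category $\mathcal K$ with two objects, a cycle $f\in\mathcal K(0,1)^0$, and a trivial fibration $\mathcal K\to\mathbb Z$ sending $f$ to $1$, such that every isomorphism in any $H^0(D)$ is the image of $[f]$ under some dg functor $\mathcal K\to D$.
\end{itemize}

For ordinary rings see \cite{Tab05}, \cite[Proposition 2.3]{Toen} and \cite[3.7]{Dri}. For a dg ring, (T1) follows by transfer along restriction of scalars to $\mathbb Z$. Quillen's path object argument applies, because all objects are fibrant and the path object of \cite{Tab10} is $\kk$-linear. For (T2), note that attaching a cell changes each hom complex by a sequence of split extensions by shifted tensor products of the previous hom complexes. The last assertion of (T2) is the small object argument with a fixed set of objects.

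A model structure on a locally presentable category is \emph{accessible} if both factorizations can be given by accessible functors. Combinatorial model structures are accessible. The next result is \cite[Theorem 2.2.1]{HKRS}; the factorizations it requires are provided by \cite[Theorem 2.6]{GKR}.

\begin{theorem}\label{thm:induce}
Let $V\colon\mathsf K\to\mathsf M$ be a left adjoint from a locally presentable category to an accessible model category. Call a map in $\mathsf K$ a cofibration or weak equivalence if its image under $V$ is one. Suppose that:
\begin{enumerate}
\item every $X$ receives a weak equivalence $QX\to X$ from a cofibrant object;
\item every map $X\to Y$ is covered by a map $QX\to QY$;
\item each fold map $QX\amalg QX\to QX$ factors as a cofibration followed by a weak equivalence.
\end{enumerate}
Then these classes define an accessible model structure on $\mathsf K$.
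\end{theorem}

\section{Convolution and the cobar construction}\label{sec:conv}

\begin{lem}\label{lem:lp}
The category $\Coa$ is locally presentable. The functors sending $C$ to the quiver $\bar C$, to the set $\Ob C$ and to the graded module $C$ preserve colimits.
\end{lem}
\begin{proof}
Given a diagram $C_i$, let $V$ be the colimit of the quivers $\bar C_i$. Its object set and its total module are the corresponding colimits. The maps $\bar C_i\to\bar C_i\odot\bar C_i\to V\odot V$ induce a comultiplication on $V$, and $d$ and $h$ are induced likewise. The axioms, including conilpotence, hold because the images of the $C_i$ span. This gives the colimit in $\Coa$.

Pointed graded coalgebras are the coalgebras for the finitary comonad $V\mapsto\bigoplus_{n\ge1}V^{\odot n}$ on quivers. The data $d,h$ are maps between values of finitary functors to graded abelian groups, subject to equations. So $\Coa$ is built from accessible categories by inserters and equifiers, and is accessible \cite[2.72, 2.76]{AR}. Being cocomplete, it is locally presentable.
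\end{proof}

The differential of $C$ need not preserve the summands $C(x,y)$, but a canonical twist does. For simplicial chains this twist appears in \cite[Section 4]{HL1}. Let $e_x\in C^*$ be the functional which is $1$ on $x$ and vanishes on $\bar C$ and on the other objects. The $e_x$ are orthogonal idempotents with pointwise sum $\epsilon$, and $e_x\phi e_y$ is the restriction of $\phi$ to $C(x,y)$.

\begin{lem}\label{lem:normal}
There is a unique $a=a_C\in C^*$ of degree $1$ which vanishes on every $C(x,x)$ and satisfies $\partial e_y+[a,e_y]=0$ for all $y$. The twisted differential $\delta=d+\ad a$ preserves each $\bar C(x,y)$, and the twisted curvature $\theta=h+\partial a+a^2$ vanishes on $C(x,y)$ for $x\neq y$.
\end{lem}
\begin{proof}
Differentiating $e_x^2=e_x$ gives $e_x(\partial e_x)e_x=0$. Differentiating $e_xe_y=0$ gives $(\partial e_x)e_y=-e_x\partial e_y$ for $x\ne y$. Hence $a=\sum_xe_x\partial e_x$ vanishes on each $C(x,x)$, and
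\[[a,e_y]=-\sum_{x\neq y}e_x\partial e_y-e_y\partial e_y=-\partial e_y.\]
A functional commuting with all $e_y$ is supported on the $C(x,x)$, which proves uniqueness. After twisting, all $e_y$ are closed. So $\delta$ preserves $\bar C=\bigcap\ker e_y$ and commutes with the projections $(e_x\otimes1\otimes e_y)\circ\Delta^{(3)}$, and $[\theta,e_y]=0$.
\end{proof}

Let $D$ be a dg category. The \emph{convolution category} $\{C,D\}$ has as objects the maps $F\colon\Ob C\to\Ob D$, with morphisms
\[\{C,D\}(F,F')=\prod_{x,y}\Hom\bigl(C(x,y),D(Fx,F'y)\bigr)\]
composed by convolution. It carries the derivation $\nabla\phi=d_D\circ\phi-(-1)^{|\phi|}\phi\circ\delta$. A functional supported on the $C(x,y)$ with $Fx=Fy$ is regarded as an endomorphism of $F$ with values in multiples of identities. In this sense $\nabla^2=[\theta,-]$.

A \emph{cochain} at $F$ is an endomorphism $\tau$ of $F$ of degree $1$ which vanishes on $\Ob C$. Its curvature $R(\tau)=\nabla\tau+\tau^2+\theta$ satisfies the Bianchi identity
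\begin{equation}\label{eq:bianchi}
\nabla R(\tau)+[\tau,R(\tau)]=0.
\end{equation}

\begin{defi}
A \emph{twisting cochain} is a pair $(F,\tau)$, with $\tau$ a cochain at $F$, such that $R(\tau)=0$. They form a set $\Tw(C,D)$. The \emph{Maurer-Cartan category} $\MCp CD$ is the dg category with object set $\Tw(C,D)$ whose complex of morphisms from $(F,\tau)$ to $(F',\tau')$ is $\{C,D\}(F,F')$, with differential $\phi\mapsto\nabla\phi+\tau\phi-(-1)^{|\phi|}\phi\tau'$.
\end{defi}

This is clearly functorial in $D$. For a morphism $g\colon E\to C$ in $\Coa$ put $b_g=a_C\circ g-a_E$. Since $g$ is also a morphism between the twists by $a_C\circ g$ and $a_C$, we have
\begin{equation}\label{eq:b}
\delta_C\circ g=g\circ(\delta_E+\ad b_g),\qquad\theta_C\circ g=\theta_E+\nabla b_g+b_g^2.
\end{equation}
Applying $e_z$ to the first equation gives $[e_z\circ g,b_g]=0$ for all $z$. So $b_g$ vanishes on $E(x,y)$ unless $gx=gy$, and it defines an endomorphism of $Fg$ for every $F$. In particular $b_g=0$ if $g$ is injective on objects. For a cochain $\sigma$ at $Fg$, the second equation gives
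\begin{equation}\label{eq:R}
R(\sigma+b_g)=d_D\circ\sigma+\sigma\circ(\delta_E+\ad b_g)+\sigma^2+\theta_C\circ g.
\end{equation}
Thus $g^*\tau=\tau\circ g+b_g$ satisfies $R(g^*\tau)=R(\tau)\circ g$. Together with $\phi\mapsto\phi\circ g$ this defines a dg functor $\MCp CD\to\MCp ED$, by \eqref{eq:b}. These functors compose correctly because $b_{gg'}=b_g\circ g'+b_{g'}$.

The \emph{cobar construction} $\Omega C$ is the free graded category $\bigoplus_{\ell\ge0}\bar C[-1]^{\odot\ell}$, equipped with the unique derivation for which the tautological cochain $\tau_C$ has $R(\tau_C)=0$. Applying $\nabla$ to this equation gives $\nabla^2\tau_C=[\theta,\tau_C]$, which says that the derivation squares to zero. By construction
\[\Hom(\Omega C,D)=\Tw(C,D),\]
so $\Omega$ is a functor. For example $\Omega\kk=\kk$ and $\Omega\Sigma X=\two(X)$. We call $\ell$ the \emph{length}. The differential of $\Omega C$ is $d_++d'$, where the linear map $d_+$ is induced by $\bar\Delta$ and raises length by one, while $d'$ does not raise length.

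\begin{prop}\label{prop:adj}
The functor $\Omega\colon\Coa\to\dgCat$ has a right adjoint $\Ba$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:lp} it suffices to show that $\Tw(-,D)$ takes colimits to limits. For a cochain $\tau$ at $F$ put $\hat\tau=\tau+a^F$, where $a^F$ is the part of $a_C$ supported on the pairs with $Fx=Fy$. The support property of $b_g$ gives $b_g=a_C^F\circ g-a_E^{Fg}$, so $\widehat{g^*\tau}=\hat\tau\circ g$. Thus pairs $(F,\tau)$ correspond naturally to maps of quivers $\bar C\to D[1]$, and a compatible family of cochains on a diagram extends uniquely to its colimit. The extension is twisting if all its restrictions are, because $R(g^*\tau)=R(\tau)\circ g$.
\end{proof}

\begin{rem}\label{rem:compare}
Over a field, $(C,\delta,\theta)$ is a pointed curved coalgebra in the sense of \cite{HL1,HL2}, and all of these arise in this way. Up to sign conventions, \eqref{eq:b} says that $(g,b_g)$ is a curved morphism, and $\Omega$ is the cobar construction used there. Conversely, a curved morphism $(g,b)\colon E\to(C,\delta,\theta)$ becomes a morphism to $C$ in $\Coa$ once $E$ is twisted by $b-a_C\circ g$. This twist does not change $\Omega E$ up to isomorphism.
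\end{rem}

\section{The closed monoidal structure}\label{sec:closed}

The tensor product $C\otimes C'$ has object set $\Ob C\times\Ob C'$, differential $d\otimes1+1\otimes d'$ and curvature $h\otimes\epsilon+\epsilon\otimes h'$. This makes $\Coa$ a symmetric monoidal category with unit $\kk$. By the uniqueness in Lemma \ref{lem:normal}, $a_{C\otimes C'}=a_C\otimes\epsilon+\epsilon\otimes a_{C'}$. Hence $\delta$ and $\theta$ obey the same formulas as $d$ and $h$, and
\begin{equation}\label{eq:btensor}
b_{g\otimes g'}=b_g\otimes\epsilon+\epsilon\otimes b_{g'}.
\end{equation}

\begin{lem}\label{lem:exp}
There is a natural isomorphism of dg categories $\MCp{C\otimes C'}D\cong\MCp C{\MCp{C'}D}$. In particular
\[\Hom(\Omega(C\otimes C'),D)\cong\Hom(\Omega C,\MCp{C'}D).\]
\end{lem}
\begin{proof}
An object $F$ of $\{C\otimes C',D\}$ is a family of objects $F_x$ of $\{C',D\}$, and the tensor-hom adjunction gives
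\[\{C\otimes C',D\}(F,F')=\prod_{x,y}\Hom\bigl(C(x,y),\{C',D\}(F_x,F'_y)\bigr),\]
compatibly with convolution and $\nabla$. Write a cochain as $\tau_0+\tau_1$, with $\tau_0$ supported on $\kk[\Ob C]\otimes\bar C'$ and $\tau_1$ on $\bar C\otimes C'$. On these two summands the equation $R(\tau_0+\tau_1)=0$ reads
\[\nabla\tau_0+\tau_0^2+\epsilon\otimes\theta'=0,\qquad\nabla\tau_1+[\tau_0,\tau_1]+\tau_1^2+\theta\otimes\epsilon=0.\]
The first says that $\tau_0$ is a map $\Ob C\to\Tw(C',D)$. The second says that $\tau_1$ is a twisting cochain from $C$ to $\MCp{C'}D$ at this map. So the objects agree, and on both sides the differential on morphisms is $\nabla$ twisted by the cochains $\tau_0+\tau_1$. Naturality follows from \eqref{eq:btensor}, whose first term contributes to $\tau_1$ and whose second contributes to $\tau_0$.
\end{proof}

\begin{prop}\label{prop:closed}
The monoidal category $\Coa$ is closed, and $\uHom(C,\Ba D)\cong\Ba\MCp CD$.
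\end{prop}
\begin{proof}
By Lemma \ref{lem:lp} the tensor product preserves colimits in each variable, so it has right adjoints. The formula follows from Lemma \ref{lem:exp} and the Yoneda lemma.
\end{proof}

The next observation takes the place of arguments with the coradical filtration.

\begin{lem}\label{lem:length}
Let $X$ be a complex with a decomposition $X=\bigoplus_{\ell\geq0}X_\ell$ as a graded module. Suppose its differential is $d=d_++d'$, where $d_+$ raises $\ell$ by one and $d'$ does not raise $\ell$. If $(X,d_+)$ has a linear contracting homotopy $H$ lowering $\ell$ by one, then $(X,d)$ is contractible.
\end{lem}
\begin{proof}
We have $dH+Hd=\id+(d'H+Hd')$. The second term lowers $\ell$ and so is locally nilpotent. Thus $dH+Hd$ is a null-homotopic automorphism of $X$.
\end{proof}

The cochain $\tau_C\otimes\epsilon+\epsilon\otimes\tau_{C'}$ is twisting, because its two summands anticommute. It defines a dg functor
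\[M\colon\Omega(C\otimes C')\to\Omega C\otimes\Omega C'.\]
This is natural by \eqref{eq:btensor}. It is associative, unital and symmetric, as one sees on the defining cochains. So $\Omega$ is an oplax symmetric monoidal functor.

\begin{lem}\label{lem:ez}
For all $C,C'\in\Coa$ the functor $M$ is an h-trivial fibration.
\end{lem}
\begin{proof}
The functor $M$ is bijective on objects. It preserves length, so it commutes with $d_+$. Fix objects $x,y$ of $C$ and $x',y'$ of $C'$. The graded modules $U^n=C^{\odot n}(x,y)$ form a cosimplicial object: the inner cofaces are given by $\Delta$, the outer ones insert $x$ and $y$, and the codegeneracies apply the counit. Its normalized complex is $(\Omega C(x,y),d_+)$. Define $U'$ similarly. The cosimplicial object belonging to $C\otimes C'$ is then the levelwise tensor product $U\otimes U'$.

By the Eilenberg-Zilber theorem, which holds in any abelian category \cite[2.9]{DP}, the Alexander-Whitney map
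\[[c_1|\cdots|c_p]\otimes[c'_1|\cdots|c'_q]\longmapsto\pm[c_1\otimes x'|\cdots|c_p\otimes x'|y\otimes c_1'|\cdots|y\otimes c'_q]\]
is a homotopy equivalence for $d_+$, with linear homotopies lowering length by one. Its composite with $M$ is the identity up to signs. So $M$ is locally a split surjection whose kernel satisfies the hypothesis of Lemma \ref{lem:length}.
\end{proof}

\section{Liftings and resolutions}\label{sec:res}

A morphism $g\colon C\to C'$ in $\Coa$ is a \emph{split injection} if it is injective on objects and each $\bar C(x,y)\to\bar C'(gx,gy)$ is a split injection. The proof of the next lemma is a form of the Kuranishi recursion from deformation theory.

\begin{lem}\label{lem:lift}
If $g\colon C\to C'$ is a split injection and $p\colon D\to D'$ is an h-trivial fibration, then $\Omega g\boxslash p$.
\end{lem}
\begin{proof}
As $b_g=0$, we are given $\tau\in\Tw(C,D)$ and $\sigma\in\Tw(C',D')$ with $p\circ\tau=\sigma|_C$. Lift the object map of $\sigma$ to a map $F$ extending that of $\tau$. Using sections $s$ of $p$ and retractions $r$ of $g$, define the cochain $\rho=s\circ\sigma+(\tau-s\circ\sigma|_C)\circ r$ at $F$. It lifts $\sigma$ and extends $\tau$.

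Let $K(x,y)$ be the kernel of $p$ on $D(Fx,Fy)$. Choose contracting homotopies $\eta$ of these complexes. Replacing $\eta$ by $\eta d\eta$, we may assume $\eta^2=0$. Let $I$ be the ideal of endomorphisms of $F$ which take values in $K$ and vanish on $C$ and on $\Ob C'$. Then $R(\rho)\in I$, and composition with $\eta$ is an operator on $I$ with $\nabla\eta+\eta\nabla=\id$.

Let $I_n\subset I$ consist of the elements of the form $\psi\circ\bar\Delta^{(n)}$ for a map $\psi\colon\bar C'^{\odot n}\to K$. Then $I_1=I$, $\eta I_n\subset I_n$ and $I_mI_n\subset I_{m+n}$, and the bracket with any cochain maps $I_n$ to $I_{n+1}$. By conilpotence each element of $C'$ is killed by $I_n$ for large $n$. Define $\kappa_n\in I_n$ by
\[\kappa_1=-\eta R(\rho),\qquad\kappa_n=-\eta\Bigl([\rho,\kappa_{n-1}]+\sum_{i+j=n}\kappa_i\kappa_j\Bigr).\]
The sum $\kappa=\sum\kappa_n$ is pointwise finite, and $\kappa=-\eta U$ where $U=R(\rho)+[\rho,\kappa]+\kappa^2$. Put $\rho'=\rho+\kappa$. Using \eqref{eq:bianchi} we find
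\[R(\rho')=U+\nabla\kappa=\eta\nabla U=\eta\bigl(\nabla R(\rho')-\nabla^2\kappa\bigr)=-\eta[\rho',R(\rho')]-\eta[\theta,\kappa].\]
Since $\theta$ takes scalar values, $\eta[\theta,\kappa]=[\theta,\eta\kappa]=0$. By induction $R(\rho')$ lies in every $I_n$, so it vanishes, and $\rho'$ is the required lift.
\end{proof}

We now adjoin cofree cogenerators to a coalgebra. Let $C$ be a pointed graded coalgebra and $N$ a quiver, both with object set $S$. Put
\[C\langle N\rangle=\bigoplus_{n\ge0}C\odot(N\odot C)^{\odot n}.\]
This is a pointed graded coalgebra, whose comultiplication cuts a word by applying $\Delta$ to one of its factors $C$, summed over these factors. Let $\pi\colon C\langle N\rangle\to C$ be the projection to $n=0$. Let $\nu\colon C\langle N\rangle\to N$ be the projection to $n=1$ followed by the counit on both factors $C$. Then
\begin{equation}\label{eq:id}
\id_{C\langle N\rangle}=\sum_{n\geq0}(\pi\odot\nu\odot\pi\odot\cdots\odot\nu\odot\pi)\circ\Delta^{(2n+1)}.
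\end{equation}
As for tensor coalgebras, this formula has three consequences.
\begin{itemize}
\item[(C1)] Morphisms $f\colon E\to C\langle N\rangle$ of pointed graded coalgebras correspond to pairs consisting of a morphism $\pi\circ f\colon E\to C$ and a map of quivers $\nu\circ f\colon\bar E\to N$ with the same object map. One recovers $f$ by substituting these for $\pi$ and $\nu$ in \eqref{eq:id}.
\item[(C2)] A linear coderivation $\xi\colon E\to C\langle N\rangle$ along such an $f$ vanishes if $\pi\circ\xi$ and $\nu\circ\xi$ do.
\item[(C3)] Let $\lambda\colon C\langle N\rangle\to N$ be a homogeneous linear map which preserves sources and targets and vanishes on $S$. Replacing one $\nu$ in \eqref{eq:id} by $\lambda$, in all possible ways, gives a coderivation $\hat\lambda$ with $\pi\circ\hat\lambda=0$ and $\nu\circ\hat\lambda=\lambda$.
\end{itemize}

\begin{lem}\label{lem:graded}
Let $X\subset\Omega(C\langle N\rangle)$ be spanned by the words containing at least one factor from $N$. Let $N[-1]\subset X$ consist of the words of length one whose letter lies in $\kk[S]\odot N\odot\kk[S]$. Then $(X/N[-1],d_+)$ has a linear contracting homotopy lowering length by one.
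\end{lem}
\begin{proof}
The map $d_+$ preserves the number $n$ of factors from $N$. Cutting a word at these factors identifies the summand with $n\ge1$ with the tensor product of complexes
\[Y_l\odot N\odot Y_m\odot N\odot\cdots\odot Y_m\odot N\odot Y_r,\]
with $n-1$ factors $Y_m$, where
\[Y_l=\Omega C\odot C[-1],\qquad Y_m=C\oplus(C\odot\Omega C\odot C[-1]),\qquad Y_r=C\odot\Omega C.\]
The summand $C$ of $Y_m$ occurs when two consecutive factors from $N$ lie in the same letter. With the differentials induced by $d_+$, the complexes $Y_l[1]$ and $Y_r$ are the normalized cobar resolutions of the comodule $\kk[S]$, and $Y_m$ is the augmented normalized cobar resolution of the bicomodule $C$. The usual homotopies apply the counit to the last factor of $Y_l$ and to the first factor of $Y_m$ and $Y_r$. They are linear, they lower length by one, and they contract $Y_l$ onto $\kk[S][-1]$, $Y_m$ onto $0$ and $Y_r$ onto $\kk[S]$. So the summands with $n\geq2$ are contractible, and the summand with $n=1$ contracts onto $N[-1]$.
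\end{proof}

Over a field and with one object, statements of the following kind are used in \cite{Hin} and \cite[Section 1.3.2]{LH} to factor morphisms.

\begin{prop}\label{prop:pullback}
Let $C\in\Coa$, and let $p\colon A\to\Omega C$ be a dg functor which is bijective on objects and locally a split surjection. Put $P=C\times_{\Ba\Omega C}\Ba A$. Then the canonical functor $q\colon\Omega P\to A$ is an h-trivial fibration.
\end{prop}
\begin{proof}
Let $K$ be the kernel of $p$, put $N=K[1]$, and choose a linear section $s$ of $p$ on each hom complex. We construct a curved structure on $P=C\langle N\rangle$, show that it is the stated pullback, and then study $q$. We regard $\nu$ as a map $P\to K$ of degree $1$, and put
\[\tau=s\circ\tau_C\circ\pi+\nu,\qquad\theta_P=\theta_C\circ\pi.\]
By (C2), a linear coderivation into $P$ vanishes if its composites with $\pi$ and $\tau$ do.

\emph{The curved structure.} Let $\delta_0$ be the predifferential on $P$ induced factorwise by $\delta_C$ and the differential of $N$. It is a coderivation. The linear map
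\[\lambda=-(d_A\circ\tau+\tau\circ\delta_0+\tau^2+\theta_P)\]
takes values in $K$, since $p\circ\lambda=-R(\tau_C)\circ\pi=0$. Using (C3), put $\delta_P=\delta_0+\hat\lambda$ and let $\nabla$ be the associated derivation. Then
\[\pi\circ\delta_P=\delta_C\circ\pi,\qquad\nabla\theta_P=0,\qquad\nabla\tau+\tau^2+\theta_P=0.\]
Applying $\nabla$ to the last equation gives $\nabla^2\tau=[\theta_P,\tau]$. Hence the linear coderivation $\delta_P^2-\ad\theta_P$ is killed by $\tau$. It is also killed by $\pi$, so it is zero. Thus $(P,\delta_P,\theta_P)$ is a pointed curved coalgebra, and from now on $P$ denotes its twist by $-a_C\circ\pi$. Then $a_P=a_C\circ\pi$, the map $\pi$ is a morphism in $\Coa$ with $b_\pi=0$, and $\tau\in\Tw(P,A)$ lifts $\pi^*\tau_C$.

\emph{The universal property.} A map from $E$ to the pullback consists of a morphism $g\colon E\to C$ and some $\rho\in\Tw(E,A)$ with $p\circ\rho=\tau_C\circ g+b_g$. The map $\rho-b_g-s\circ\tau_C\circ g$ takes values in $K$. So by (C1) there is a unique graded morphism $f\colon E\to P$ with $\pi\circ f=g$ and $\tau\circ f+b_g=\rho$. It preserves $h$, and it preserves $d$ exactly when the linear coderivation
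\[\xi=\delta_P\circ f-f\circ(\delta_E+\ad b_g)\]
vanishes. We have $\pi\circ\xi=0$ by \eqref{eq:b}, and $\tau\circ\xi=R(\tau)\circ f-R(\rho)=0$ by \eqref{eq:R}. So $\xi=0$. Therefore $P$ is the pullback, and $q$ corresponds to $\tau$.

\emph{The functor $q$.} It is bijective on objects and $pq=\Omega\pi$. The kernel of $\Omega\pi$ is the quiver $X$ of Lemma \ref{lem:graded}. The elements of $N\subset P$ are primitive, $\delta_P$ preserves $N$, and $\theta_P$ vanishes on $N$. Hence $N[-1]$ is a subcomplex of $X$, and $q$ maps it isomorphically onto $K$. It follows that $q$ maps the graded submodule $\Omega C\oplus N[-1]$ of $\Omega P$ isomorphically onto $A$, so $q$ is locally a split surjection. It also follows that $\ker q\cong X/N[-1]$ as a complex. This is contractible by Lemmas \ref{lem:graded} and \ref{lem:length}.
\end{proof}

\begin{cor}\label{cor:counit}
For every dg category $D$ the counit $\Omega\Ba D\to D$ is an h-trivial fibration.
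\end{cor}
\begin{proof}
Let $0_S$ be the dg category with object set $S=\Ob D$ and zero hom complexes, and let $Z=\Ba0_S$. Then $\Ob Z=\Hom(\kk,Z)=S$. Consider the one-object coalgebra $E$ for which $\bar E$ is free on a primitive cycle $c$ of degree $-2$, with $h(c)=1$. The identity of $\Omega E$ is a boundary. By adjunction $E$ maps to $Z$ at each object, so all identities of $\Omega Z$ are boundaries. Hence all hom complexes of $\Omega Z$ are contractible.

Let $A=\Omega Z\times_{0_S}D$, so that $A(x,y)=\Omega Z(x,y)\oplus D(x,y)$. The projection $A\to D$ is an h-trivial fibration, and Proposition \ref{prop:pullback} applies to the projection $A\to\Omega Z$. Since $\Ba$ preserves pullbacks and $Z\to\Ba\Omega Z\to\Ba0_S$ is the identity, we have $Z\times_{\Ba\Omega Z}\Ba A=\Ba D$. The counit is therefore the composite of the h-trivial fibrations $\Omega\Ba D\to A\to D$.
\end{proof}

Finally we need an interval. Let $J$ be the coalgebra of normalized chains on the nerve of the contractible groupoid with objects $0,1$. The vertices and the counit give morphisms $\kk\amalg\kk\to J\to\kk$.

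\begin{lem}\label{lem:interval}
The functor $\kk\amalg\kk\to\Omega J$ is a Tabuada cofibration, and $\Omega J\to\kk$ is an h-trivial fibration. A dg functor with the right lifting property against the inclusion $\kk\to\Omega J$ of the object $0$ induces an isofibration on $H^0$.
\end{lem}
\begin{proof}
For the first claim, attach the generators in order of simplicial dimension. As a graded coalgebra $J=\kk[S]\langle N\rangle$, where $S=\{0,1\}$ and $N$ is free on the two nondegenerate edges $u\colon0\to1$ and $v\colon1\to0$. We have $a_J(u)=a_J(v)=1$, so $\tau_J(u)$ and $\tau_J(v)$ are cycles which map to $-1\in\kk$. Thus the subcomplex $\kk[S]\oplus N[-1]$ of $\Omega J$ maps isomorphically to $\kk$ at each pair of objects. The quotient by it is contractible by Lemmas \ref{lem:graded} and \ref{lem:length}. This proves the second claim.

Over $\mathbb Z$, lift $\Omega J\to\mathbb Z$ to a functor $\Omega J\to\mathcal K$ which is the identity on objects. It sends $-\tau_J(u)$ to a cycle cohomologous to $f$. By (T3) and extension of scalars, every isomorphism in $H^0$ of a $\kk$-linear dg category is the image of the invertible class $[-\tau_J(u)]$ under a functor from $\Omega J$. The last claim follows.
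\end{proof}

\section{The monoidal model structure}\label{sec:model}

The following structure is an analogue for dg categories of the mixed model structure on complexes \cite{Cole,BMR}.

\begin{prop}\label{prop:mixed}
There is an accessible model structure $\dgMix$ on $\dgCat$ whose weak equivalences are the quasi-equivalences and whose fibrations are the Tabuada fibrations which are locally split surjections. The identity is a left Quillen equivalence from Tabuada's structure to $\dgMix$. Cofibrant objects of $\dgMix$ are h-projective, and every dg category receives a trivial fibration from a cofibrant one which is bijective on objects.
\end{prop}
\begin{proof}
Given $p\colon D\to D'$, form $D^+$ by freely adjoining to $D$, for each pair $x,y$, the complex $\DD(D'(px,py))$ of morphisms from $x$ to $y$. Then $p$ factors as $p^+\iota$, where $p^+\colon D^+\to D'$ is locally a split surjection. The functor $\iota\colon D\to D^+$ is the identity on objects and lifts against every locally split surjection. It is locally a homotopy equivalence, because the words containing a new morphism form a contractible complement to $D(x,y)$. If $p$ is a Tabuada fibration or trivial fibration, then so is $p^+$. The construction is functorial in $p$ and commutes with filtered colimits.

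Apply it to the second map in each of Tabuada's accessible factorizations. This factors any functor as a map lifting against the new trivial fibrations followed by a new trivial fibration. It also factors any functor as a quasi-equivalence lifting against the new fibrations followed by a new fibration. Define cofibrations by the left lifting property. A trivial cofibration is a retract of the first map in its second factorization, so it lifts against fibrations. The remaining axioms are clear, as is the Quillen equivalence. The last two statements follow from (T2) and the properties of $\iota$.
\end{proof}

From now on, fibrations and cofibrations of dg categories are those of $\dgMix$ unless Tabuada is named. We call a morphism $f$ in $\Coa$ a \emph{cofibration} or a \emph{weak equivalence} if $\Omega f$ is one.

\begin{lem}\label{lem:cofibrant}
A coalgebra $C$ is cofibrant if and only if $\Omega C$ is h-projective.
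\end{lem}
\begin{proof}
One direction is part of Proposition \ref{prop:mixed}. Suppose $\Omega C$ is h-projective, and choose a trivial fibration $p\colon A\to\Omega C$ with $A$ cofibrant. Locally $p$ is a quasi-isomorphism of h-projective complexes, so $p$ is an h-trivial fibration. By Lemma \ref{lem:lift} it has a section, and $\Omega C$ is a retract of $A$.
\end{proof}

For $f\colon C\to C'$ in $\Coa$ and a dg functor $p\colon D\to D'$, write
\[\langle f,p\rangle\colon\MCp{C'}D\to\MCp CD\times_{\MCp C{D'}}\MCp{C'}{D'},\]
and let $f\square f'$ denote the pushout product in $\Coa$. Since $\Omega$ preserves pushouts, Lemma \ref{lem:exp} and the symmetry of $\otimes$ give
\begin{equation}\label{eq:swap}
\Omega(f\square f')\boxslash p\iff\Omega f\boxslash\langle f',p\rangle\iff\Omega f'\boxslash\langle f,p\rangle.
\end{equation}

\begin{prop}\label{prop:pp}
If $f$ is a cofibration in $\Coa$ and $p$ is a fibration, then $\langle f,p\rangle$ is a fibration, which is trivial if $f$ or $p$ is. Consequently the pushout product of two cofibrations in $\Coa$ is a cofibration, which is trivial if either of them is.
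\end{prop}
\begin{proof}
Consider the following classes of morphisms of $\Coa$, where $n$ runs over the integers and $N$ over all graded modules:
\begin{align*}
\mathcal I&=\{\emptyset\to\kk,\quad\Sigma(\kk[n])\to\Sigma(\operatorname{cone}\id_{\kk[n]}),\quad\Sigma0\to\Sigma\DD N\},\\
\mathcal J&=\{\kk\to J,\quad\Sigma0\to\Sigma\DD N\}.
\end{align*}
A dg functor lifts against all $\two(0)\to\two(\DD N)$ if and only if it is locally a split surjection. So by (T1) and Lemma \ref{lem:interval}, the trivial fibrations are characterized by lifting against $\Omega\mathcal I$, and the fibrations by lifting against $\Omega\mathcal J$.

\emph{Step 1: $i\square i'$ is a cofibration for $i,i'\in\mathcal I$.} The map $\emptyset\to\kk$ is the unit for $\square$. In the other cases $i$ and $i'$ come from split injections $X\to Y$ and $X'\to Y'$ with h-projective cokernels. Then $i\square i'\colon E\to E'$ is a split injection, bijective on objects, and $\bar\Delta(\bar E')\subset\bar E\odot\bar E$. Its cokernel is the h-projective complex $Z=(Y/X)[1]\otimes(Y'/X')[1]$, placed at a single pair of objects.

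Given a lifting problem against a trivial fibration, choose a cochain $\rho$ as in the first paragraph of the proof of Lemma \ref{lem:lift}. Then $R(\rho)\in\Hom(Z,K)$, where the kernel $K$ is acyclic. By the condition on $\bar\Delta$, an element of $\Hom(Z,K)$ has zero product with any cochain, on either side. So $R(\rho)$ is a cycle by \eqref{eq:bianchi}. Hence $R(\rho)=\nabla\kappa$ for some $\kappa\in\Hom(Z,K)$, and $\rho-\kappa$ solves the lifting problem.

\emph{Step 2: $p$ is trivial.} By Step 1 and \eqref{eq:swap}, $\langle i,p\rangle$ is a trivial fibration for $i\in\mathcal I$. So $\Omega f\boxslash\langle i,p\rangle$, that is, $\Omega i\boxslash\langle f,p\rangle$. Thus $\langle f,p\rangle$ is a trivial fibration. By \eqref{eq:swap} again, cofibrations in $\Coa$ are closed under $\square$.

\emph{Step 3: $p$ is arbitrary.} For $j\in\mathcal J$, the functor $\Omega j$ is locally a homotopy equivalence and is essentially surjective on $H^0$. The same then holds for $\Omega C\otimes\Omega j$, for any $C$. By Lemma \ref{lem:ez}, $C\otimes j$ is a weak equivalence, and by Step 2 it is a trivial cofibration when $C$ is cofibrant. The maps in $\mathcal I$ have cofibrant source and target. Stability of trivial cofibrations of dg categories under pushout, together with 2-out-of-3, shows that $\Omega(i\square j)$ is a trivial cofibration for $i\in\mathcal I$. Thus $\langle j,p\rangle$ is a trivial fibration. So $\Omega f\boxslash\langle j,p\rangle$, that is, $\Omega j\boxslash\langle f,p\rangle$. Hence $\langle f,p\rangle$ is a fibration.

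\emph{Step 4: $f$ is trivial.} By Step 3, $\langle i,p\rangle$ is a fibration for $i\in\mathcal I$, so $\Omega f\boxslash\langle i,p\rangle$. As in Step 2, $\langle f,p\rangle$ is a trivial fibration. The statement about pushout products now follows from \eqref{eq:swap}.
\end{proof}

\begin{theorem}\label{thm:main}
For every commutative dg ring $\kk$, the cofibrations and weak equivalences created by $\Omega$ make $\Coa$ an accessible, closed symmetric monoidal model category with cofibrant unit. The adjunction $\Omega\colon\Coa\rightleftarrows\dgMix:\!\Ba$ is a Quillen equivalence. If $\kk$ is a field, the cofibrations of $\Coa$ are the injections and $\dgMix$ is Tabuada's model category.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:lp} and Propositions \ref{prop:adj} and \ref{prop:mixed}, we are in the setting of Theorem \ref{thm:induce}. We check its three conditions.

For $C\in\Coa$ choose a trivial fibration $A_C\to\Omega C$ which is bijective on objects and has cofibrant source. Put $QC=C\times_{\Ba\Omega C}\Ba A_C$. By Proposition \ref{prop:pullback}, $\Omega QC\to A_C$ is an h-trivial fibration. So $QC\to C$ is a weak equivalence, and $QC$ is cofibrant by Lemma \ref{lem:cofibrant}. This is (1). Given $C\to C'$, lift $A_C\to\Omega C'$ to a functor $A_C\to A_{C'}$. The induced map of pullbacks gives (2). For (3) take
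\[QC\amalg QC\to QC\otimes J\to QC.\]
The first map is a cofibration by Lemma \ref{lem:interval} and Proposition \ref{prop:pp}. The second is a weak equivalence by Lemmas \ref{lem:ez} and \ref{lem:interval}.

So the model structure exists and $\Omega$ is left Quillen. The unit $\kk$ is cofibrant, and Propositions \ref{prop:closed} and \ref{prop:pp} show that $\Coa$ is a monoidal model category. By Corollary \ref{cor:counit}, a map $C\to\Ba D$ is a weak equivalence if and only if its adjoint $\Omega C\to D$ is. Thus the adjunction is a Quillen equivalence.

Over a field all surjections split and all acyclic complexes are contractible. So $\dgMix$ is Tabuada's structure, every trivial fibration is h-trivial, and injections are cofibrations by Lemma \ref{lem:lift}. Conversely, let $g$ be a cofibration. By (T2) it is injective on objects, so $b_g=0$ and $\Omega g$ restricts to $g$ on words of length one. By (T2) again, $g$ is injective.
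\end{proof}

\section{The enrichment of dg categories}\label{sec:enr}

By a $\Coa$-\emph{enriched model category} we mean a model category which is enriched, tensored and cotensored over $\Coa$, such that the tensor is a left Quillen bifunctor.

\begin{theorem}\label{thm:enriched}
The model category $\dgMix$ is a $\Coa$-enriched model category with cotensor $\MCp CD$. The tensor $\boxtimes$ and the enrichment $\oHom$ satisfy
\[C\boxtimes\Omega C'\cong\Omega(C\otimes C'),\qquad\oHom(\Omega C,D)\cong\uHom(C,\Ba D).\]
\end{theorem}
\begin{proof}
The set of objects and the sets of morphisms of each degree of a dg category are represented by $\Omega E$, for $E=\kk$ and $E=\Sigma\DD(\kk[n])$. These functors jointly reflect isomorphisms, and they preserve limits and filtered colimits. By Lemma \ref{lem:exp} their values on $\MCp CD$ are $\Hom(\Omega(E\otimes C),D)$. It follows that $\MCp C-$ is accessible and preserves limits, and that $\MCp-D$ takes colimits to limits. The adjoint functor theorems now give functors $\boxtimes$ and $\oHom$ with
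\[\Hom(C\boxtimes D,D')\cong\Hom(D,\MCp C{D'})\cong\Hom(C,\oHom(D,D')).\]
The isomorphisms of Lemma \ref{lem:exp} and $\MCp\kk D\cong D$ are associative and unital, since they are given by the tensor-hom adjunction of graded modules. So $\dgCat$ is a closed $\Coa$-module, that is, it is enriched, tensored and cotensored. The two formulas follow from Lemma \ref{lem:exp} by the Yoneda lemma. Proposition \ref{prop:pp} is the adjoint form \cite[Lemma 4.2.2]{Hov} of the statement that $\boxtimes$ is a left Quillen bifunctor.
\end{proof}

Let $\Coa^c$ and $\dgCat^{hp}$ be the full subcategories of cofibrant coalgebras and of h-projective dg categories. By functorial cofibrant replacement, they have the same localizations at the weak equivalences $W$ as $\Coa$ and $\dgCat$. Both are closed under $\otimes$, and on both $\otimes$ preserves weak equivalences. Their localizations are therefore symmetric monoidal $\infty$-categories, universal for symmetric monoidal functors inverting $W$ \cite[Proposition 4.1.7.4]{HA}. This defines the derived tensor products.

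\begin{cor}\label{cor:infty}
The cobar construction induces an equivalence of symmetric monoidal $\infty$-categories $\Coa[W^{-1}]\simeq\dgCat[W^{-1}]$.
\end{cor}
\begin{proof}
The composite $\Coa^c\to\dgCat^{hp}\to\dgCat^{hp}[W^{-1}]$ is oplax symmetric monoidal, and its structure maps are invertible by Lemma \ref{lem:ez}. So it is symmetric monoidal and descends to $\Coa^c[W^{-1}]$. By Corollary \ref{cor:counit} and Lemma \ref{lem:cofibrant}, $\Ba$ maps $\dgCat^{hp}$ to $\Coa^c$ and preserves weak equivalences, and the unit and counit are weak equivalences. Thus $\Ba$ induces an inverse.
\end{proof}

\begin{cor}\label{cor:hom}
Let $D$ and $D'$ be dg categories over a commutative dg ring, with $D$ h-projective. Then the derived internal hom is $R\uHom(D,D')\simeq\MCp{\Ba D}{D'}$.
\end{cor}
\begin{proof}
The coalgebra $\Ba D$ is cofibrant, and $\Ba D'$ is fibrant because every dg category is. So their derived internal hom is $\uHom(\Ba D,\Ba D')\cong\Ba\MCp{\Ba D}{D'}$. Now apply Corollaries \ref{cor:infty} and \ref{cor:counit}.
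\end{proof}

\begin{rem}
For an ordinary ring, Corollary \ref{cor:hom} is a variant of the description by $A_\infty$-functors proved in \cite[Theorem C]{COS}.
\end{rem}

\section{A coalgebra with no projective resolution}\label{sec:nogo}

In this section $\kk$ is an ordinary commutative ring. It is von Neumann regular if $t\in t^2\kk$ for all $t\in\kk$. This fails for every integral domain and every local ring which is not a field.

\begin{theorem}\label{thm:nogo}
Suppose $\kk$ is not von Neumann regular. Then some $C\in\Coa$ receives no weak equivalence from a coalgebra which is projective as a graded module. Consequently $\Coa$ has no model structure for which $\Omega$ creates the weak equivalences and is a left Quillen functor to Tabuada's model category.
\end{theorem}
\begin{proof}
The second statement follows from the first. Indeed, if $\Omega E$ is Tabuada cofibrant then its graded summand $\bar E[-1]$ is projective by (T2), so $C$ would have no cofibrant replacement.

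Choose $t\notin t^2\kk$. For a complex $Y$ let $\Lambda(Y)$ be the free dg category on the quiver of complexes
\[0\xrightarrow{\ Y\ }1\xrightarrow{\ \kk\ }2\xrightarrow{\ \kk\ }3\xrightarrow{\ \kk/t\ }4.\]
Let $\bar C$ be the shift by $1$ of this quiver for $Y=\kk/t$, with $\bar\Delta$, $d$ and $h$ zero. Then $\Omega C=\Lambda(\kk/t)$. Let $T$ be the complex $t\kk\hookrightarrow\kk$ in degrees $-1,0$. We have $\Lambda(T)(0,j)=T$ for $j=1,2,3$, while $\Lambda(T)(0,4)=T\otimes\kk/t$ is $t\kk/t^2\kk$ in degree $-1$ and zero in degree $-2$.

Let $g\colon E\to C$ be a morphism with $E$ projective. We claim that $\Omega g$ lifts along $\Lambda(T)\to\Lambda(\kk/t)$. Let $E_{ij}$ be the sum of the $E(x,y)$ with $gx=i$ and $gy=j$, and use subscripts for restrictions to it. Here $h_E=0$ and $b_g=-a_E$, so $d_E=\delta_E+\ad b_g$ preserves $E_{ij}$ and squares to zero. By \eqref{eq:R} we need a cochain $\tau$ with values in $\Lambda(T)$ which lifts $\sigma=\tau_C\circ g$ and satisfies
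\begin{equation}\label{eq:last}
d\circ\tau+\tau\circ d_E+\tau^2=0.
\end{equation}
Note that $\sigma\circ d_E=0$, that $\sigma^2=0$, and that $\sigma_{ij}=0$ unless $j=i+1$.

By projectivity, lift $\sigma_{01}$ to $\alpha\colon E_{01}\to\kk=T^0$. Then $\alpha\circ d_E$ and $\alpha\sigma_{12}$ take values in $t\kk$. So there are maps $\beta\colon E_{01}\to T^{-1}$ and $\gamma\colon E_{02}\to T^{-1}$ with
\[d_T\circ\beta=-\alpha\circ d_E,\qquad d_T\circ\gamma=-\alpha\sigma_{12}.\]
Put $\tau_{01}=\alpha+\beta$ and $\tau_{02}=\gamma$, let the other $\tau_{0j}$ be zero, and put $\tau_{ij}=\sigma_{ij}$ for $i\geq1$. The only components of \eqref{eq:last} which do not vanish by construction are
\[\beta\circ d_E,\qquad\gamma\circ d_E+\beta\sigma_{12},\qquad\gamma\sigma_{23},\]
all with values in $T^{-1}$. The injective map $d_T$ sends them to
\[-\alpha\circ d_E^2,\qquad-(\alpha\sigma_{12})\circ d_E-(\alpha\circ d_E)\sigma_{12},\qquad-\alpha\sigma_{12}\sigma_{23}.\]
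These vanish by $d_E^2=0$, by the Leibniz rule, and by $\sigma^2=0$, respectively. This proves the claim. Let $\Phi\colon\Omega E\to\Lambda(T)$ be the lift.

Now suppose $\Omega g$ is a quasi-equivalence. The objects of $H^0(\Omega C)$ are pairwise non-isomorphic, so we can choose objects $x_i$ of $E$ with $gx_i=i$. Choose cycles $u_i\in\Omega E(x_{i-1},x_i)$ of degree $0$ which map to $1$. There are $r$ and $r'$ with $dr=tu_1$ and $dr'=tu_4$. Then
\[z=r\,u_2u_3u_4-u_1u_2u_3\,r'\]
is a cycle of degree $-1$. It is a boundary, as $\Omega C$ is concentrated in degree $0$, and so $\Phi(z)=0$. On the other hand $\Phi(u_1)\in1+t\kk$, which forces $\Phi(r)\in t+t^2\kk$, and $\Phi(r')=0$ for degree reasons. Hence $\Phi(z)$ is the class of $t$ in $t\kk/t^2\kk$, which is nonzero. This is a contradiction.
\end{proof}

\begin{rem}
Allowing curved morphisms does not remove the obstruction. As in Remark \ref{rem:compare}, a curved morphism $E\to C$ becomes strict after twisting $E$, and twisting leaves the graded module $E$ unchanged.
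\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BMR} T.~Barthel, J.~P. May and E.~Riehl, \emph{Six model structures for DG-modules over DGAs: model category theory in homological action}, New York J. Math. 20 (2014), 1077--1159.

\bibitem{COS} A.~Canonaco, M.~Ornaghi and P.~Stellari, \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}, arXiv:2404.06610.

\bibitem{Cole} M.~Cole, \emph{Mixing model structures}, Topology Appl. 153 (2006), 1016--1032.

\bibitem{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem{Dri} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

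\bibitem{Eur} B.~Eurenius, \emph{Enriched Koszul duality}, arXiv:2306.00853.

\bibitem{GKR} R.~Garner, M.~K\k{e}dziorek and E.~Riehl, \emph{Lifting accessible model structures}, J. Topol. 13 (2020), 59--76.

\bibitem{HKRS} K.~Hess, M.~K\k{e}dziorek, E.~Riehl and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. 10 (2017), 324--369.

\bibitem{Hin} V.~Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001), 209--250.

\bibitem{HL1} J.~Holstein and A.~Lazarev, \emph{Categorical Koszul duality}, Adv. Math. 409 (2022), Paper No. 108644.

\bibitem{HL2} J.~Holstein and A.~Lazarev, \emph{Enriched Koszul duality for dg categories}, arXiv:2211.08118.

\bibitem{Hov} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, American Mathematical Society, 1999.

\bibitem{HMS} D.~Husemoller, J.~C. Moore and J.~Stasheff, \emph{Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra 5 (1974), 113--185.

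\bibitem{Joy} D.~Joyce, \emph{An $\infty$-category approach to $A_\infty$-algebras and $A_\infty$-categories}, arXiv:2611.24690.

\bibitem{KL} G.~M. Kelly and S.~Lack, \emph{$\mathcal V$-Cat is locally presentable or locally bounded if $\mathcal V$ is so}, Theory Appl. Categ. 8 (2001), 555--575.

\bibitem{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, PhD thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

\bibitem{LG} B.~Le~Grignou, \emph{Homotopy theory of unital algebras}, arXiv:1612.02254.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{NS} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. 17 (2017), 3189--3212.

\bibitem{Pos} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

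\bibitem{Riv} M.~Rivera, \emph{An algebraic model for the free loop space}, arXiv:2210.10096.

\bibitem{Tab05} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005), 15--19.

\bibitem{Tab10} G.~Tabuada, \emph{Homotopy theory of dg categories via localizing pairs and Drinfeld's dg quotient}, Homology Homotopy Appl. 12 (2010), 187--219.

\bibitem{Toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.

\end{thebibliography}

\end{document}
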